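\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hT}{\widehat T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Darling--Kac theorem and its converse\\ for arbitrary return time distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Darling--Kac theorem for every pointwise dual ergodic transformation, with no assumption on the tail of the return time: the normalised ergodic sums merge with the counting process of a renewal chain. We characterise the subsequences along which the occupation time process converges, and identify the limits as inverse subordinators. We also prove a converse. A limit law which is neither constant nor exponential exists along a sequence with bounded ratios if and only if the return time lies in the domain of geometric partial attraction of a semistable law. The main step is to show that a subordinator whose Laplace exponent has positive increase is determined, below level $1$, by the law of its first passage time over that level. We show by example that this fails for general strictly increasing subordinators.
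\end{abstract}

\section{Introduction and summary of main results}

The theorem of Darling and Kac \cite{DK} has two halves: regular variation gives a limit law for occupation times, and a nondegenerate limit law forces regular variation. Kevei and Terhesiu \cite[Theorem 3.1]{KT} extended the first half to subsequences. They consider renewal shifts whose return time is in the domain of geometric partial attraction of a semistable law of index $\alpha\in(0,1)$, and they transfer the result to maps whose induced transfer operator has good spectral properties. It is natural to ask what happens for other tails and other systems, and whether the semistable assumption is necessary. We answer both questions for the class of all pointwise dual ergodic transformations.

The direct half is in Section~\ref{sec-merge}. Theorem~\ref{thm-merge} says that the ergodic sums of any such transformation merge with the occupation times of a renewal chain. It requires no tail condition, independence or spectral gap. Theorem~\ref{thm-subseq} lists the subsequences along which the occupation time process converges, together with the limits. Both rest on Theorem~\ref{thm-renewal}, which identifies the return sequence with a renewal function.

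The converse half is in Section~\ref{sec-converse}. By Theorem~\ref{thm-geom} and Corollary~\ref{cor-iff}, the tail condition of \cite{KT} is necessary for a limit law along a sequence with bounded ratios, apart from the cases covered by regular variation. Theorem~\ref{thm-local} is a converse along arbitrarily sparse sequences. The difficulty is that we are given only a one-dimensional limit law, and have to recover a whole process from it. This is done in Theorem~\ref{thm-unique}. In Section~\ref{sec-examples} we discuss applications, and show that the hypothesis of Theorem~\ref{thm-local} cannot be dropped. Two technical lemmas are proved in the Appendix.

Under regular variation, the Darling--Kac law for pointwise dual ergodic transformations is due to Aaronson \cite{A81, A}. For functional versions see Bingham \cite{Bi} and Owada and Samorodnitsky \cite{OS}. For other dynamical hypotheses, which we do not treat, see Thaler and Zweim\"uller \cite{TZ} and Aaronson and Zweim\"uller \cite{AZ}. Beyond regular variation the closest work known to us is \cite{KT}. The later results of Kevei and Terhesiu \cite{KT2} on renewal and local limit theorems, and of Coates, Holland and Terhesiu \cite{CHT} on finite measure intermittent maps, keep the semistable tail condition.

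\subsection{Pointwise dual ergodicity and the classical law}

Let $T$ be a conservative, ergodic, measure preserving transformation of an infinite, $\sigma$-finite measure space $(X,\mu)$, with transfer operator $\hT$. Write $\mu(v)=\int v\,\dd\mu$ and
\[
S_tv=\sum_{0\le k\le t}v\circ T^k,\qquad t\ge0 .
\]
Our standing assumption is that $T$ is \emph{pointwise dual ergodic}. That is, for some \emph{return sequence} $(a_n)$,
\begin{equation}\label{eq-pde}
\frac1{a_n}\sum_{k=0}^n\hT^kv\to\mu(v)\quad\text{a.e., for all } v\in L^1(\mu).
\end{equation}
We put $a(t)=a_{\lfloor t\rfloor}$. If $a$ is regularly varying with index $\alpha\in[0,1]$, then $S_nv/a_n$ converges in law to $\mu(v)$ times a Mittag-Leffler variable of order $\alpha$ \cite[Sections 3.6 and 3.7]{A}. This variable is exponential for $\alpha=0$ and constant for $\alpha=1$.

A set $Y$ of finite positive measure is \emph{uniform} if the convergence in \eqref{eq-pde} holds in $L^\infty(Y)$ for some probability density $v$. Such sets exist by Egorov's theorem. We fix one and rescale $\mu$ so that $\mu(Y)=1$. The first return time to $Y$ is denoted by $\tau$, and its law is taken under $\mu|_Y$.

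\subsection{The associated renewal chain}

Let $\tau_1,\tau_2,\dots$ be iid copies of $\tau$, let $Z_k=\tau_1+\dots+\tau_k$, $Z_0=0$, and put
\[
N_t=\#\{k\ge0: Z_k\le t\},\qquad u_n=\sum_{k\ge0}\P(Z_k=n),\qquad U(t)=\E N_t=\sum_{n\le t}u_n .
\]
We regard $u$ as a measure on $\N_0$. Then $u_n\le 1$, $U(t)\to\infty$, and every closed interval of length $t$ has $u$-mass at most $U(t)$. In particular $U(kt)\le kU(t)$ for $k\in\N$. Also
\begin{equation}\label{eq-Nmom}
\E N_t^p\le p!\,U(t)^p,\qquad p\in\N .
\end{equation}
Summing the identity $\sum_{k\le m}u_k\P(\tau>m-k)=1$ over $m<h$ and over $m<2h$ gives
\begin{equation}\label{eq-erickson}
h\le U(h-1)\,\E(\tau\wedge h)\le 2h,\qquad h\in\N .
\end{equation}
Below, $\to^d$ denotes convergence in law, and $c,C$ are positive constants which may change from line to line.

\section{Subordinators}

\subsection{Definition and some properties}

For background see Bertoin \cite{Be}. A \emph{Laplace exponent} is a nonzero function of the form
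\[
\phi(s)=\phi(0+)+\gamma s+\int_{(0,\infty)}(1-e^{-sx})\,\Pi(\dd x),\qquad \Re s>0,
\]
where $\phi(0+),\gamma\ge0$ and $\int(1\wedge x)\,\Pi(\dd x)<\infty$. It corresponds to a possibly killed subordinator $\sigma$, with values in $[0,\infty]$ and $\E e^{-s\sigma_x}=e^{-x\phi(s)}$. The inverse of $\sigma$ and its renewal function are
\[
L_t=\inf\{x:\sigma_x>t\},\qquad V(t)=\E L_t=\int_0^\infty\P(\sigma_x\le t)\,\dd x ,
\]
and $\int_{[0,\infty)}e^{-st}\,\dd V(t)=1/\phi(s)$. For $t>0$ we have $L_t>0$ a.s. If $\phi$ is bounded on $(0,\infty)$, then $L_0$ is exponentially distributed. If $\phi$ is unbounded, then $L$ and $V$ are continuous and vanish at $0$.

Since $L_t$ is the Lebesgue measure of $\{x:\sigma_x\le t\}$, independence of increments gives
\[
\E\prod_{j=1}^pL_{t_j}=\sum_\omega V^{\otimes p}\{y: y_1+\dots+y_j\le t_{\omega(j)}\text{ for all }j\},
\]
where $\omega$ runs over the permutations of $\{1,\dots,p\}$. Thus $\E L_t^p\le p!\,V(t)^p$, and the restriction of $V$ to $[0,1]$ determines the law of $(L_t)_{t\le1}$.

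A positive function $f$ has \emph{positive increase} if $f(Kt)\ge2f(t)$ for some $K>1$ and all large $t$. It is \emph{doubling} if it is finite and $f(2t)\le Cf(t)$ for all large $t$.

\subsection{Semistable laws}

We call $\sigma$ \emph{semistable} of index $\alpha\in(0,1)$ if $\phi(\kappa s)=\kappa^\alpha\phi(s)$ for some $\kappa>1$ and all $s>0$. Equivalently, $V(\kappa t)=\kappa^\alpha V(t)$ for all $t$. Unlike \cite{KT}, we include the stable case. The variable $\tau$ is in the \emph{domain of geometric partial attraction} of $\sigma_1$ if
\begin{equation}\label{eq-dgp}
Z_{k_r}/A_r\to^d\sigma_1\quad\text{for some } A_r>0\text{ and }k_r\text{ with } k_{r+1}/k_r\to c_0>1 .
\end{equation}
In this case $A_{r+1}/A_r\to c_0^{1/\alpha}$. For this fact, and for the description of \eqref{eq-dgp} in terms of the tail of $\tau$, see Megyesi \cite{M} and \cite[Section 2]{KT}. The limit laws $H_\lambda$ of \cite{KT} are the laws of $L_1$ for semistable $\sigma$.

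\subsection{Possible limits for the renewal chain}

Put
\[
V_n(t)=\frac{U(nt)}{U(n)},\qquad \phi_n(s)=U(n)\,\E\big(1-e^{-s\tau/n}\big).
\]
We say that $V_n\to V$ \emph{vaguely} if $V$ is right-continuous and the convergence holds at its continuity points $t>0$. The next lemma is the classical inversion argument.

\begin{lemma}\label{lemma-iid}
Every sequence of integers tending to infinity has a subsequence along which $V_n$ converges vaguely. Along any such sequence of integers, $V_n$ converges vaguely if and only if $\phi_n$ converges pointwise on $(0,\infty)$. In that case $\phi=\lim\phi_n$ is a Laplace exponent, $V=\lim V_n$ is its renewal function, $Z_{\lfloor xU(n)\rfloor}/n\to^d\sigma_x$ in $[0,\infty]$, and
\[
\big(N_{nt_j}/U(n)\big)_{j\le q}\to^d(L_{t_j})_{j\le q}
\]
for all continuity points $t_1,\dots,t_q>0$ of $V$.
\end{lemma}

\begin{proof}
We have $V_n(1)=1$ and $V_n(t)\le\lceil t\rceil$, and the Laplace--Stieltjes transform of $V_n$ is $1/\phi_n$. The first two statements follow from Helly's theorem and the continuity theorem. The limit $\phi$ is finite and positive, and a pointwise limit of Laplace exponents, so it is a Laplace exponent.

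Next, $(1-\phi_n(s)/U(n))^{\lfloor xU(n)\rfloor}\to e^{-x\phi(s)}$. Hence $Z_{\lfloor xU(n)\rfloor}/n\to^d\sigma_x$, jointly in finitely many $x$ by independence of increments. If $V$ is continuous at $t_j$, then $\P(\sigma_x=t_j)=0$ for almost all $x$. So for almost all $(x_1,\dots,x_q)$,
\[
\P\big(N_{nt_j}>x_jU(n),\ j\le q\big)=\P\big(Z_{\lfloor x_jU(n)\rfloor}\le nt_j,\ j\le q\big)
\]
converges to $\P(\sigma_{x_j}\le t_j,\ j\le q)=\P(L_{t_j}>x_j,\ j\le q)$.
\end{proof}

\section{On the renewal measure}

Aaronson's asymptotic renewal equation \cite[Section 3.8]{A} says that $a$ and $U$ have asymptotically equal Laplace transforms. Passing from there to the sequences themselves ordinarily needs a Tauberian condition. We start from the same last visit decomposition, and show that no such condition is needed.

\begin{thm}\label{thm-renewal}
We have $a_n\sim U(n)$.
\end{thm}

\begin{proof}
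Let $v$ be a density for which $Y$ is uniform, and put $G_m=\sum_{k=0}^m\hT^kv$. All sequences in this proof vanish at negative indices. We may take $a_m=\int_YG_m\,\dd\mu$, which increases to infinity. With $e_m=G_m-a_m$ we have
\[
\eps_n:=\max_{m\le n}\|e_m\|_{L^\infty(Y)}=o(a_n).
\]
Let $b_m$ be the probability, under $v\,\dd\mu$, of a visit to $Y$ at one of the times $0,\dots,m$. Then $b_m\uparrow1$. Splitting according to the last such visit,
\begin{equation}\label{eq-last}
b_m=\sum_{k=0}^m\int_{Y\cap\{\tau>m-k\}}\hT^kv\,\dd\mu=\int_Y\big(G_m(x)-G_{m-\tau(x)}(x)\big)\,\dd\mu(x).
\end{equation}
Sum this over $m\le2n$. For large $n$ we get
\[
2n+1\ge\int_Y(\tau\wedge(n+1))\,G_n\,\dd\mu\ge\tfrac12a_n\,\E(\tau\wedge(n+1)).
\]
By \eqref{eq-erickson}, $a_n\le4U(n)$ for large $n$. Hence $\eps_{2n}=o(U(n))$.

Put $\rho_m=\int_Y(e_m-e_{m-\tau})\,\dd\mu$. Then \eqref{eq-last} is the renewal equation $a_m-\E a_{m-\tau}=b_m-\rho_m$, so
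\[
a=u*b-u*\rho .
\]
For every $J$ and $m\le 2n$ we have $0\le U(m)-(u*b)_m\le J+(1-b_J)U(2n)$. Thus $(u*b)_m=U(m)+o(U(n))$, uniformly in $m\le2n$.

To control $u*\rho$ we average. Fix $\delta\in(0,1)$, and let $h$ be the least positive integer with $U(h-1)\ge\delta U(n)$. Then $h\le n+1$ and $U(h-1)\le\delta U(n)+1$. For a sequence $f$ write $\bar f_m=h^{-1}\sum_{i=0}^{h-1}f_{m-i}$. In $\sum_{i<h}(e_{m-i}-e_{m-i-\tau})$ all but at most $2(\tau\wedge h)$ terms cancel. So for $m\le2n$, by \eqref{eq-erickson},
\[
|\bar\rho_m|\le\frac{2\eps_{2n}\E(\tau\wedge h)}h\le\frac{4\eps_{2n}}{\delta U(n)},
\qquad |(u*\bar\rho)_m|\le\frac{8\eps_{2n}}\delta=o(U(n)).
\]
Therefore $\bar a_m=\bar U_m+o(U(n))$, uniformly in $m\le2n$. Finally, $\bar a_n\le a_n\le\bar a_{n+h-1}$, and $|U(j)-U(n)|\le U(h-1)$ whenever $|j-n|<h$. It follows that $\limsup|a_n/U(n)-1|\le\delta$.
\end{proof}

From now on we take $a=U$, so that $a(nt)/a(n)=V_n(t)$.

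\section{The Darling--Kac theorem without tail conditions}\label{sec-merge}

\subsection{Merging}

\begin{thm}\label{thm-merge}
Let $v\in L^1(\mu)$, let $\nu\ll\mu$ be a probability measure, let $q,K\in\N$, and let $g:\R^q\to\R$ be bounded and continuous. Then, uniformly in $t_1,\dots,t_q\in[0,K]$,
\[
\int g\Big(\frac{S_{nt_1}v}{a_n},\dots,\frac{S_{nt_q}v}{a_n}\Big)\dd\nu-
\E\, g\Big(\frac{\mu(v)N_{nt_1}}{a_n},\dots,\frac{\mu(v)N_{nt_q}}{a_n}\Big)\to0 .
\]
\end{thm}

As in \cite{DK, A} we use moments, but we estimate them directly rather than through Laplace transforms. By \eqref{eq-pde} we can choose $A\subset Y$ with $\mu(A)>0$ such that
\begin{equation}\label{eq-A}
\sum_{k=0}^m\hT^k1_A\le\sum_{k=0}^m\hT^k1_Y\le CU(m)\quad\text{on }A,\text{ for all }m\ge0 .
\end{equation}
Let $\mu_A$ be the normalised restriction of $\mu$ to $A$.

\begin{prop}\label{prop-mom}
For every $p\in\N$, uniformly in integers $0\le m_1,\dots,m_p\le n$,
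\[
\int\prod_{j=1}^p\frac{S_{m_j}1_A}{\mu(A)}\,\dd\mu_A=\E\prod_{j=1}^pN_{m_j}+o(U(n)^p).
\]
\end{prop}

\begin{proof}
Define a measure $Q$ on $\N_0^p$ by
\[
Q\{y\}=\mu(A)^{-p-1}\,\mu\big(A\cap T^{-y_1}A\cap\dots\cap T^{-(y_1+\dots+y_p)}A\big).
\]

{\bf Step 1: boxes.} Let $B_mw=1_A\sum_{k=0}^m\hT^kw$. By \eqref{eq-A}, for every $l\in\N$,
\begin{equation}\label{eq-Smom}
\int_A(S_n1_A)^l\,\dd\mu\le l!\int B_n^l1_A\,\dd\mu\le l!\,(CU(n))^l .
\end{equation}
Write $B_m1_A=\mu(A)U(m)1_A+r_m$. By \eqref{eq-pde}, \eqref{eq-A} and dominated convergence, $\|r_m\|_{2}=o(U(m))$. Hence $\max_{m\le n}\|r_m\|_2=o(U(n))$. By duality,
\[
\Big|\int B_{m_p}\cdots B_{m_2}r_{m_1}\,\dd\mu\Big|\le\int_A|r_{m_1}|\,(S_{pn}1_A)^{p-1}\,\dd\mu=o(U(n)^p),
\]
where we used the Cauchy--Schwarz inequality and \eqref{eq-Smom}. Induction on $p$ now gives, uniformly in $m_j\le n$,
\begin{equation}\label{eq-box}
Q\Big(\prod_j[0,m_j]\Big)=\mu(A)^{-p-1}\int B_{m_p}\cdots B_{m_1}1_A\,\dd\mu=\prod_jU(m_j)+o(U(n)^p).
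\end{equation}

{\bf Step 2: down-sets.} Call $D\subset\{0,\dots,n\}^p$ a down-set if $y\in D$ and $0\le y'\le y$ coordinatewise imply $y'\in D$. We claim that, uniformly over down-sets,
\begin{equation}\label{eq-down}
Q(D)=u^{\otimes p}(D)+o(U(n)^p).
\end{equation}
Fix $J$. Since $u_k\le1$, we can split $\{0,\dots,n\}$ into $J$ consecutive intervals, each of $u$-mass at most $U(n)/J+1$. Their products form $J^p$ cells, indexed by $\{1,\dots,J\}^p$. By \eqref{eq-box} and inclusion--exclusion, $Q$ and $u^{\otimes p}$ agree on each cell up to $o(U(n)^p)$.

Suppose that the indices of two cells differ by a positive multiple of $(1,\dots,1)$. Then each point of one cell dominates each point of the other, so they cannot both meet $D$ and its complement. Hence at most $pJ^{p-1}$ cells meet both sets, and these have total $u^{\otimes p}$-mass at most $pJ^{p-1}(U(n)/J+1)^p$. Letting $n\to\infty$ and then $J\to\infty$ proves \eqref{eq-down}.

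{\bf Step 3: moments.} For a permutation $\omega$, the set
\[
D_\omega=\{y\in\N_0^p:y_1+\dots+y_j\le m_{\omega(j)}\text{ for all }j\}
\]
is a down-set. Expand the product of the ergodic sums and order the summation indices. By \eqref{eq-Smom}, the terms with two equal indices contribute $O(U(n)^{p-1})$. So the integral in the proposition equals $\sum_\omega Q(D_\omega)+O(U(n)^{p-1})$. In the same way,
\begin{equation}\label{eq-Nmixed}
\E\prod_{j=1}^pN_{m_j}=\sum_\omega u^{\otimes p}(D_\omega)+O(U(n)^{p-1}).
\end{equation}
Now apply \eqref{eq-down}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-merge}]
Let the $t_j\in[0,K]$ depend on $n$, and add the time $t_0=K$. By \eqref{eq-Nmom} it suffices to consider a subsequence along which $(N_{nt_j}/a_n)_j$ converges in law, say to $\xi$. Again by \eqref{eq-Nmom}, all mixed moments converge and the law of $\xi$ is determined by its moments. Proposition~\ref{prop-mom}, with $Kn$ in place of $n$, shows that
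\[
R_n=\big(S_{nt_j}1_A/(\mu(A)a_n)\big)_j\to^d\xi\quad\text{under }\mu_A .
\]
We use the following form of Eagleson's theorem \cite[Theorem 1]{Z}: if $T$ is ergodic and nonsingular and $R_n\circ T-R_n\to0$ in measure, then convergence in law of $R_n$ under one probability $\nu\ll\mu$ implies convergence to the same limit under all of them. Here $R_n\circ T-R_n=O(1/a_n)$, so $R_n\to^d\xi$ under $\nu$. By Hopf's ratio ergodic theorem,
\begin{equation}\label{eq-hopf}
\max_{m\le Kn}\Big|S_mv-\frac{\mu(v)}{\mu(A)}S_m1_A\Big|=o(S_{Kn}1_A)\quad\text{a.e.}
\end{equation}
Since $S_{Kn}1_A/a_n$ is tight under $\nu$, we conclude that $(S_{nt_j}v/a_n)_j\to^d\mu(v)\xi$.
\end{proof}

In particular, convergence in law of $S_{n_r}1_Y/a_{n_r}$ does not depend on the choice of $\nu\ll\mu$. We no longer mention $\nu$ in such statements.

\subsection{Limits along subsequences}

\begin{thm}\label{thm-subseq}
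For a sequence $n_r\to\infty$ the following are equivalent.
\begin{itemize}
\item[(i)] $a(n_rt)/a(n_r)$ converges for all $t$ in a dense subset of $(0,\infty)$.
\item[(ii)] $a(n_r)\int_Y(1-e^{-s\tau/n_r})\,\dd\mu$ converges for all $s>0$.
\item[(iii)] $S_{n_rt}1_Y/a(n_r)$ converges in law for all $t$ in a dense subset of $(0,\infty)$.
\end{itemize}
Every sequence tending to infinity has a subsequence with these properties. When they hold, the limit in (ii) is a Laplace exponent $\phi$, and for all $v\in L^1(\mu)$
\begin{equation}\label{eq-flt}
\big(S_{n_rt}v/a(n_r)\big)_t\to^d(\mu(v)L_t)_t
\end{equation}
in the sense of finite-dimensional distributions at continuity points $t>0$ of $V$. If $\phi$ is unbounded, then \eqref{eq-flt} holds in the Skorokhod space $D[0,\infty)$.
\end{thm}

\begin{proof}
Conditions (i) and (ii) are equivalent by Lemma~\ref{lemma-iid}, which also provides the subsequence. Together with Theorem~\ref{thm-merge} they give \eqref{eq-flt}, and hence (iii). If (iii) holds, then $N_{n_rt}/U(n_r)$ converges in law for the same $t$. By \eqref{eq-Nmom} its mean $V_{n_r}(t)$ converges, which is (i).

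If $\phi$ is unbounded, then $L$ is continuous. For monotone processes with a continuous limit, finite-dimensional convergence implies convergence in $D[0,\infty)$ \cite[Theorem 3]{Bi}. This covers $v=1_A$, and \eqref{eq-hopf} extends it to all $v$.
\end{proof}

\section{Distribution of the first passage time}

In this section we ask how much of $\sigma$ can be read off from the law of $L_1$. At best one can recover $V$ on $[0,1]$. Put $\Lambda(\lambda)=\log\E e^{\lambda L_1}$, and note that
\begin{equation}\label{eq-mgf}
\E e^{\lambda L_t}=1+\lambda\int_0^\infty e^{\lambda x}\,\P(\sigma_x\le t)\,\dd x .
\end{equation}

\subsection{Behaviour at infinity}

\begin{lemma}\label{lemma-cum}
The function $\Lambda$ is finite everywhere if and only if $\phi$ is unbounded. In that case the inverse function $\psi=\phi^{-1}$ satisfies
\[
\psi(\lambda)\le\Lambda(\lambda)\le\psi(2\lambda)+1,\qquad\lambda>\phi(0+).
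\]
Consequently, $\Lambda$ is doubling if and only if $\phi$ has positive increase.
\end{lemma}

\begin{proof}
If $\phi$ is bounded, then $L_1$ dominates the exponential variable $L_0$, so $\Lambda(\lambda)=\infty$ for large $\lambda$. Let $\phi$ be unbounded. Inserting $\P(\sigma_x\le1)\le e^{s-x\phi(s)}$ with $s=\psi(2\lambda)$ into \eqref{eq-mgf} gives $\E e^{\lambda L_1}\le1+e^s$. This is the upper bound.

By the strong Markov property, $L_k$ is stochastically dominated by a sum of $k$ independent copies of $L_1$. So for $s>\Lambda(\lambda)$, by \eqref{eq-mgf},
\[
\int_0^\infty e^{\lambda x}\,\E e^{-s\sigma_x}\,\dd x\le\frac1\lambda\sum_{k\ge1}e^{-s(k-1)}e^{k\Lambda(\lambda)}<\infty ,
\]
that is, $\phi(s)>\lambda$. This is the lower bound. The last statement follows because $\phi$ has positive increase exactly when $\psi$ is doubling.
\end{proof}

\subsection{Uniqueness}

\begin{thm}\label{thm-unique}
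Let $\sigma^1,\sigma^2$ be subordinators with exponents $\phi_1,\phi_2$ and renewal functions $V^1,V^2$, and suppose that $\phi_1$ has positive increase. If their first passage times over level $1$ have the same law, then $V^1=V^2$ on $[0,1]$.
\end{thm}

We shall show that the two Laplace transforms are exponentially close, and deduce that the measures agree near the origin. This strategy is familiar from local uniqueness theorems in inverse spectral theory, see Simon \cite{Si}. For a related inverse problem for convolution operators see Buterin \cite{Bu}. We need two lemmas, proved in the Appendix. The second is classical.

\begin{lemma}\label{lemma-strip}
Let $\phi$ be a Laplace exponent of positive increase. There are $c,\beta>0$ and $\delta\in(0,1/2)$ such that, for all large $s$,
\[
\phi(s)\ge cs^\beta,\qquad c\,\phi(s)\le s\phi'(s)\le\phi(s),
\]
and
\[
|\phi(z)-\phi(s)|\ge c\,\phi(|z|)\min\{1,|z-s|/s\}\qquad\text{whenever }|\Re z-s|\le\delta s .
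\]
\end{lemma}

\begin{lemma}\label{lemma-support}
Let $\rho$ be a difference of two measures on $[0,\infty)$, each of which integrates $e^{-t}$. If $\int e^{-st}\rho(\dd t)=O(e^{-t_1s})$ as $s\to+\infty$, then $\rho$ vanishes on $[0,t_1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
By Lemma~\ref{lemma-cum}, $\phi_2$ also has positive increase. So Lemma~\ref{lemma-strip} applies to both exponents, with common constants. Let $\lambda$ be large and put $s_j=\psi_j(\lambda)$, where $\psi_j=\phi_j^{-1}$. By concavity $\lambda\le Cs_j$. All constants below are independent of $\lambda$.

{\bf Step 1: a residue formula.} The function $w_j(t)=\int_0^\infty e^{\lambda x}\P(\sigma^j_x\le t)\,\dd x$ is continuous, since $V^j$ is, and
\[
\int_0^\infty e^{-zt}w_j(t)\,\dd t=\frac1{z(\phi_j(z)-\lambda)},\qquad\Re z>s_j .
\]
By Lemma~\ref{lemma-strip}, the only singularity of the right-hand side in the strip $|\Re z-s_j|\le\delta s_j$ is a simple pole at $s_j$. Moreover, at the points of this strip with $|z-s_j|\ge\delta s_j/4$,
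\begin{equation}\label{eq-line}
|\phi_j(z)-\lambda|\ge c\,\phi_j(|z|)\ge c\max\{\lambda,|z|^\beta\}.
\end{equation}
We may therefore invert the Laplace transform on the line $\Re z=(1+\delta)s_j$ and move the line to the left. For any $\xi\in[(1-\delta)s_j,(1-\delta/4)s_j]$ we obtain
\begin{equation}\label{eq-res}
w_j(1)=\frac{e^{s_j}}{s_j\phi_j'(s_j)}+\frac1{2\pi\ii}\int_{\Re z=\xi}\frac{e^z}{z(\phi_j(z)-\lambda)}\,\dd z .
\end{equation}
The integral is $O(e^\xi)$, and $c\lambda\le s_j\phi_j'(s_j)\le\lambda$. Hence $ce^{s_j}\le\lambda w_j(1)\le Ce^{s_j}$. By \eqref{eq-mgf} and our assumption, $w_1(1)=w_2(1)$. It follows that
\begin{equation}\label{eq-close}
s_1-s_2=O(1).
\end{equation}
In particular we can use $\xi=(1-\delta/2)s_1$ in \eqref{eq-res} for both values of $j$.

{\bf Step 2: the difference of the integrals.} Let $t_0$ be the supremum of those $t$ for which $V^1=V^2$ on $[0,t]$, and suppose that $t_0<1$. On the line $\Re z=\xi$ consider
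\begin{align*}
I(z)&=\frac1{\phi_1(z)-\lambda}-\frac1{\phi_2(z)-\lambda}\\
&=\frac{\phi_1(z)}{\phi_1(z)-\lambda}\cdot\frac{\phi_2(z)}{\phi_2(z)-\lambda}\int_{[t_0,\infty)}e^{-zt}\,\dd(V^1-V^2)(t).
\end{align*}
By \eqref{eq-line}, the first expression gives $|I(z)|\le C|z|^{-\beta}$. The two fractions in the second expression are bounded, so $|I(z)|\le Ce^{-\xi t_0}$. Thus, for every $\eta\in(0,1)$,
\[
|I(z)|\le Ce^{-(1-\eta)\xi t_0}|z|^{-\eta\beta}.
\]
Since $t_0<1$, we can fix $\eta$ so small that
\[
0<\theta:=(1-\delta/2)\big(1-(1-\eta)t_0\big)<1-t_0 .
\]
Subtract the two formulas \eqref{eq-res} and use $1/\phi_j'(s_j)=\psi_j'(\lambda)$. This gives, for all large $\lambda$,
\begin{equation}\label{eq-der}
\Big|\frac{\dd}{\dd\lambda}\int_{\psi_2(\lambda)}^{\psi_1(\lambda)}\frac{e^y}y\,\dd y\Big|
=\Big|\frac{e^{s_1}}{s_1\phi_1'(s_1)}-\frac{e^{s_2}}{s_2\phi_2'(s_2)}\Big|\le Ce^{\theta\psi_1(\lambda)} .
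\end{equation}

{\bf Step 3: improving $t_0$.} Integrating \eqref{eq-der} yields
\[
\Big|\int_{s_2}^{s_1}\frac{e^y}{y}\,\dd y\Big|\le C\lambda e^{\theta s_1}\le Cs_1e^{\theta s_1}.
\]
With \eqref{eq-close} this gives $|s_1-s_2|\le Cs_1^2e^{-(1-\theta)s_1}$. As $\phi_2'$ is bounded on $[1,\infty)$,
\[
|\phi_2(s_1)-\phi_1(s_1)|=|\phi_2(s_1)-\phi_2(s_2)|\le Cs_1^2e^{-(1-\theta)s_1}.
\]
Here $s_1$ ranges over all large reals. Choose $t_1\in(t_0,1-\theta)$. Then
\[
\int e^{-st}\,\dd(V^1-V^2)(t)=\frac1{\phi_1(s)}-\frac1{\phi_2(s)}=O(e^{-t_1s}).
\]
By Lemma~\ref{lemma-support}, $V^1=V^2$ on $[0,t_1)$. This contradicts the definition of $t_0$. Hence $t_0\ge1$, and the theorem follows by continuity.
\end{proof}

\section{Converse theorems}\label{sec-converse}

First we check that nothing is gained by using other norming constants.

\begin{lemma}\label{lemma-norm}
Suppose that $n_r\to\infty$, $d_r>0$ and $S_{n_r}1_Y/d_r\to^dW$ under some $\nu\ll\mu$, where $W$ is finite and not a.s.\ zero. Then $a_{n_r}/d_r\to\E W\in(0,\infty)$.
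\end{lemma}

\begin{proof}
Pass to any subsequence along which $V_n\to V$ vaguely, $N_n/U(n)\to^dW'$ and $a_{n_r}/d_r\to\ell\in[0,\infty]$. By \eqref{eq-Nmom}, $\E W'=1$. By Lemma~\ref{lemma-iid}, $W'$ stochastically dominates $L_t$ for continuity points $t\in(0,1)$ of $V$, so $W'>0$ a.s. By Theorem~\ref{thm-merge}, $W$ has the law of $\ell W'$. Hence $0<\ell<\infty$ and $\ell=\E W$.
\end{proof}

\subsection{Arbitrary subsequences}

\begin{thm}\label{thm-local}
Let $n_r\to\infty$ be any sequence.
\begin{itemize}
\item[(i)] Suppose that $S_{n_r}1_Y/a_{n_r}\to^dW$, and that $\lambda\mapsto\log\E e^{\lambda W}$ is doubling. Then $W$ has the law of $L_1$ for some subordinator with unbounded exponent,
\[
a(n_rt)/a(n_r)\to V(t)\quad\text{for all }t\in(0,1],
\]
and \eqref{eq-flt} holds in $D[0,1]$. The restriction of $V$ to $[0,1]$ is determined by the law of $W$.
\item[(ii)] Suppose that $a$ has positive increase. Then $S_{n_r}1_Y/a_{n_r}$ converges in law if and only if $a(n_rt)/a(n_r)$ converges for all $t\in(0,1]$.
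\end{itemize}
\end{thm}

\begin{proof}
(i) Let $V$ be a vague limit point of $V_{n_r}$, with exponent $\phi$. As in the previous proof, $W$ stochastically dominates $L_0$. Since $W$ has all exponential moments, $\phi$ is unbounded. So $V$ is continuous, and $W$ has the law of $L_1$ by Theorem~\ref{thm-subseq}. By Lemma~\ref{lemma-cum}, $\phi$ has positive increase. By Theorem~\ref{thm-unique}, all limit points $V$ agree on $[0,1]$. They therefore give the same law for $(L_t)_{t\le1}$, and (i) follows from Theorem~\ref{thm-subseq}.

(ii) For some $K>1$, every limit point satisfies $V(Kt)\ge2V(t)$ for all $t>0$. Since $1/\phi(s)=\int_0^\infty e^{-t}V(t/s)\,\dd t$, we get $\phi(Ks)\ge2\phi(s)$. In particular $V$ is continuous, and along the corresponding subsequence $S_n1_Y/a_n\to^dL_1$, with $\Lambda$ doubling. The `only if' part now follows from (i). The `if' part holds because $V$ on $[0,1]$ determines the law of $L_1$.
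\end{proof}

Part (i) applies to the laws $H_\lambda$ and to the Mittag-Leffler laws of order $\alpha\in(0,1]$. For instance, convergence to the Mittag-Leffler law of order $\alpha$ along a sequence $n_r$, however sparse, forces $a(n_rt)/a(n_r)\to t^\alpha$ on $(0,1]$.

\subsection{Subsequences with bounded ratios}

\begin{thm}\label{thm-geom}
Let $n_r\uparrow\infty$ with $n_{r+1}/n_r\le C_0$. Then $S_{n_r}1_Y/a_{n_r}$ converges in law if and only if $a(n_rt)/a(n_r)$ converges for all $t>0$. In this case the limit $W$ satisfies exactly one of the following.
\begin{itemize}
\item[(a)] $W$ is exponential, and $a$ is slowly varying.
\item[(b)] $W=1$, and $a$ is regularly varying with index $1$.
\item[(c)] $W$ has the law of $L_1$ for a semistable subordinator $\sigma$ of index $\alpha\in(0,1)$, and $\tau$ is in the domain of geometric partial attraction of $\sigma_1$.
\end{itemize}
\end{thm}

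\begin{proof}
{\bf Case 1: $U$ does not have positive increase.} Put
\[
q_p(n)=U(n)^{-p}\,u^{\otimes p}\{y:y_1+\dots+y_p\le n\}.
\]
By \eqref{eq-Nmixed}, $\E N_n^p/U(n)^p=p!\,q_p(n)+o(1)$. Clearly
\[
V_n(1/p)^p\le q_p(n)\le1-\big(1-V_n(1/p)\big)^p .
\]
So along any sequence, $S_n1_Y/a_n$ converges to the standard exponential law if and only if $V_n(t)\to1$ for all $t\in(0,1]$.

In the present case $\limsup_mU(m/j)/U(m)=1$ for every $j$, since otherwise iteration would give positive increase. Choose $m_j\to\infty$ with $U(m_j/j)/U(m_j)\to1$, and $r_j$ with $m_j/C_0\le n_{r_j}\le m_j$. Then $V_{n_{r_j}}(t)\to1$ for all $t\in(0,1]$. Hence either of the two conditions in the theorem forces $V_{n_r}(t)\to1$ on $(0,1]$ along the whole sequence. For large $x$ choose $n_r\in[x,C_0x]$. Then $U(x/2)/U(x)\ge V_{n_r}(1/(2C_0))\to1$, so $U$ is slowly varying. Thus both conditions hold, and so does (a).

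{\bf Case 2: $U$ has positive increase.} By Theorem~\ref{thm-local}(ii), convergence in law is equivalent to the existence of $V(t)=\lim V_{n_r}(t)$ for $t\in(0,1]$. Assume this. Every vague limit point $\widetilde V$ of $V_{n_r}$ is continuous and positive on $(0,\infty)$, so the convergence to it is locally uniform.

We show that $\widetilde V$ is unique. Given $R>1$, choose $r'=r'(r)$ with $n_{r'}/n_r\in[R,C_0R]$. Along a further subsequence this ratio tends to some $\kappa\ge R$. The identity
\begin{equation}\label{eq-cocycle}
V_{n_{r'}}(t)=\frac{V_{n_r}(tn_{r'}/n_r)}{V_{n_r}(n_{r'}/n_r)}
\end{equation}
gives $V(t)=\widetilde V(\kappa t)/\widetilde V(\kappa)$ for $t\le1$. Taking $t=1/\kappa$ shows that $\widetilde V(\kappa)=1/V(1/\kappa)$. Hence
\[
\widetilde V(t)=V(t/\kappa)/V(1/\kappa),\qquad 0<t\le\kappa,
\]
and in particular $V(t/\kappa)=V(t)V(1/\kappa)$ on $(0,1]$. If $(\widetilde V',\kappa')$ is another such pair, then for $t\le R$
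\[
\widetilde V(t)=\frac{V(t/(\kappa\kappa'))}{V(1/\kappa)V(1/\kappa')}=\widetilde V'(t).
\]
As $R$ is arbitrary, $V_{n_r}$ converges on all of $(0,\infty)$. We again call the limit $V$.

Let $\Gamma$ be the closed multiplicative group of those $\kappa>0$ with $V(\kappa t)=V(\kappa)V(t)$ for all $t>0$. By \eqref{eq-cocycle}, $\Gamma$ contains all finite limit points of ratios $n_{r'}/n_r$ with $r'>r\to\infty$. So either $\Gamma=(0,\infty)$, or $\Gamma=\kappa^\Z$ for some $\kappa>1$. On $\Gamma$ we have $V(t)=t^\alpha$ for some $\alpha$. Positive increase gives $\alpha>0$, and $V(t)\le\lceil t\rceil$ gives $\alpha\le1$. If $\alpha=1$, then $\phi(s)/s$ is nonincreasing and logarithmically periodic, hence constant. In that case $V(t)=t$ and $\Gamma=(0,\infty)$.

If $\Gamma=(0,\infty)$, then locally uniform convergence and the bound on the ratios show that $U$ is regularly varying with index $\alpha$. For $\alpha=1$ this is (b). For $\alpha<1$ put $\kappa=2$ and $n_r'=2^r$.

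If $\Gamma=\kappa^\Z$, first thin out $(n_r)$ so that consecutive ratios lie in $[2,2C_0]$. Then $n_{r+1}/n_r\sim\kappa^{j_r}$ with bounded integers $j_r\ge1$. Let $(n_r')$ be the sequence obtained by inserting the terms $\lfloor\kappa^in_r\rfloor$, $0<i<j_r$.

In both cases $n'_{r+1}/n'_r\to\kappa$ and $V_{n'_r}\to V$, and $\sigma$ is semistable. The integers $k_r=\lfloor U(n_r')\rfloor$ satisfy $k_{r+1}/k_r\to\kappa^\alpha>1$, and $Z_{k_r}/n'_r\to^d\sigma_1$ by Lemma~\ref{lemma-iid}. This is (c).

Finally, in case (c) the variable $W$ has all exponential moments by Lemma~\ref{lemma-cum}, and is not constant by Theorem~\ref{thm-unique}. So the three cases exclude each other.
\end{proof}

\begin{cor}\label{cor-iff}
The following are equivalent.
\begin{itemize}
\item[(i)] For some $n_r\uparrow\infty$ with bounded ratios and some $d_r>0$, the variables $S_{n_r}1_Y/d_r$ converge in law to a finite limit which is neither constant nor exponential.
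\item[(ii)] The return time $\tau$ is in the domain of geometric partial attraction of a semistable law of index $\alpha\in(0,1)$.
\end{itemize}
\end{cor}

\begin{proof}
That (i) implies (ii) follows from Lemma~\ref{lemma-norm} and Theorem~\ref{thm-geom}. Conversely, assume \eqref{eq-dgp} and put $n_r=\lfloor A_r\rfloor$. This sequence is eventually increasing and has bounded ratios. We have $k_r\E(1-e^{-s\tau/n_r})\to\phi(s)$, so $U(n_rt)/k_r\to V(t)$ for all $t>0$. Thus $V_{n_r}\to V/V(1)$, and case (c) of Theorem~\ref{thm-geom} holds.
\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Systems to which the results apply}

Suppose that the first return map to $Y$ is continued fraction mixing with respect to a generating partition on whose elements $\tau$ is constant. Mixing Gibbs--Markov maps are examples. Then $T$ is pointwise dual ergodic and $Y$ is uniform, whatever the law of $\tau$ \cite[Section 3.7]{A}. This includes all null recurrent renewal shifts and the smooth maps of \cite[Section 7]{KT}.

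If $\tau$ satisfies the tail condition of \cite{KT}, then Theorem~\ref{thm-merge} and Lemma~\ref{lemma-norm} carry the limit laws of \cite[Theorem 3.1]{KT} over from $N_n$ to $S_n1_Y$, for every pointwise dual ergodic $T$.

\begin{rmk}
In \cite[Section 7.4]{KT} it is left open whether a Darling--Kac law along subsequences can be derived directly from uniform dual ergodicity along subsequences. The latter means that, for all $z>0$ and uniformly on $Y$,
\[
c_0^{-n}\sum_{j\le c_0^{n/\alpha}z}\hT^j1_Y\to z^\alpha p(z),
\]
where $p$ is positive and logarithmically periodic with period $c_0^{1/\alpha}$. In that setting $z^\alpha p(z)$ is the renewal function of a semistable subordinator, so it is continuous. By monotonicity the convergence is then also uniform in $z\in[1,c_0^{1/\alpha}]$. Hence \eqref{eq-pde} holds uniformly on $Y$ for $v=1_Y$, with $a_n=n^\alpha p(n)$. This implies pointwise dual ergodicity \cite[Proposition 3.7.5]{A}, and Theorem~\ref{thm-subseq} answers the question affirmatively.
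\end{rmk}

\subsection{A universal renewal shift}

The following is an adaptation of Doeblin's universal laws, see \cite[Section XVII.9]{F}.

\begin{prop}\label{prop-univ}
There is a null recurrent renewal shift with the following property. For every subordinator with unbounded exponent and $V(1)=1$, there is a sequence $n_r\to\infty$ such that $a(n_rt)/a(n_r)\to V(t)$ for all $t>0$.
\end{prop}

\begin{proof}
Let $\Pi_1,\Pi_2,\dots$ list the nonzero finitely supported measures on the positive rationals with rational weights, each one infinitely often. Put $\chi_j(s)=\int(1-e^{-sx})\,\Pi_j(\dd x)$. Every Laplace exponent $\phi$ is the pointwise limit of a subsequence $\chi_{j_r}$.

Choose $\eps_j>0$ with $\sum_j\eps_j\|\Pi_j\|=1$ and $\sum_{i>j}\eps_i\|\Pi_i\|\le\eps_j/j$. Then choose integers $m_j\uparrow\infty$ such that $m_j\operatorname{supp}\Pi_j\subset\N$ and
\[
\sum_{i<j}\eps_im_i\int x\,\Pi_i(\dd x)\le\eps_jm_j/j .
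\]
Let $\tau$ have law $\sum_j\eps_j\Pi_j(\cdot/m_j)$. Then
\[
0\le\eps_j^{-1}\E\big(1-e^{-s\tau/m_j}\big)-\chi_j(s)\le(1+s)/j .
\]
With $n_r=m_{j_r}$, the continuity theorem gives $\eps_{j_r}U(n_rt)\to V(t)$ for all $t>0$. Since $V(1)=1$, the claim follows. We have $\E\tau=\infty$, as otherwise $V(t)=t$ would be the only limit.
\end{proof}

\subsection{Failure of uniqueness}

In view of Theorems~\ref{thm-subseq} and \ref{thm-local}, one might expect the law of $L_1$ always to determine $V$ on $[0,1]$. For bounded $\phi$ this is easily seen to be false: the L\'evy measures $\delta_b$, $1/2<b<1$, all give the same gamma law. It also fails for unbounded $\phi$.

\begin{thm}\label{thm-counter}
There are two subordinators with unbounded exponents whose first passage times over level $1$ have the same law, but whose renewal functions differ on $[0,1]$. Consequently, there are a renewal shift and a sequence $n_r\to\infty$ such that $S_{n_r}1_Y/a_{n_r}$ converges to a law with all exponential moments, while $a(n_rt)/a(n_r)$ diverges for some $t\in(0,1)$.
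\end{thm}

\begin{proof}
{\bf Step 1.} We construct rationally independent numbers $x_l>0$ with $x_{l+1}\le x_l/2$, and continuous piecewise linear functions $g_l$ on $[0,\infty)$ supported in $[0,b_l]$. Here $b_1=x_1=1/20$ and $b_{l+1}=b_l+3x_l$, so that $b_l\le7/20$. With $\Pi_l=\sum_{j\le l}\delta_{x_j}$, we require
\begin{equation}\label{eq-annih}
\int g_l\,\dd\Pi_l^{*m}=0\ \text{ for all }m\ge0,\qquad\operatorname{Var}(g_{l+1}-g_l)\le2^{-l-1},
\end{equation}
where $\operatorname{Var}$ is the total variation. Let $g_1$ be the tent function of height $1$ on $[0,x_1]$.

Suppose that stage $l$ is complete. Let $M$ be a large integer, and let $x_{l+1}=h\le\min\{x_l/2,b_l/M\}$ be rationally independent of $x_1,\dots,x_l$. Put
\[
I_m=\int g_l\,\dd\Pi_{l+1}^{*m}=\sum_{k=0}^m\binom mk\int g_l\big(y+(m-k)h\big)\,\Pi_l^{*k}(\dd y).
\]
Then $I_0=0$, and $I_m=0$ for $m>b_l/h$. For each remaining $m$ we select an atom $y_m$ of $\Pi_{l+1}^{*m}$, whose mass we call $p_m$.

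For $1\le m\le M$ take $y_m=mh$, so that $p_m\ge1$. For these $m$, \eqref{eq-annih} and the continuity of $g_l$ show that $I_m\to0$ as $h\to0$.

For $M<m\le b_l/h$, let $k_m$ be the largest $k\le m$ with $kx_l+(m-k)h\le b_l$. Then $k_m\le b_l/x_l$, and only the terms with $k\le k_m$ contribute to $I_m$. So $|I_m|\le Cm^{k_m}$, with $C$ independent of $m$, $M$ and $h$. Provided $M\ge b_l/x_l+2$, we can take
\[
y_m=(k_m+2)x_l+(m-k_m-2)h\le b_l+2x_l .
\]
Then $p_m\ge\binom m{k_m+2}\ge cm^{k_m+2}$, and therefore $|I_m|/p_m\le Cm^{-2}$.

Choosing first $M$ large and then $h$ small, we obtain $\sum_m|I_m|/p_m\le2^{-l-2}$. By rational independence the supports of the measures $\Pi_{l+1}^{*m}$, $m\ge0$, are pairwise disjoint, and their union is locally finite. Let $f_m$ be a tent function with $f_m(y_m)=1$ at its peak, supported in $(0,b_{l+1})$, and vanishing at all other points of this union. Then
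\[
g_{l+1}=g_l-\sum_{1\le m\le b_l/h}\frac{I_m}{p_m}\,f_m
\]
satisfies \eqref{eq-annih}.

{\bf Step 2.} The functions $g_l$ converge uniformly to a continuous function $g$ of bounded variation, supported in $[0,7/20]$, with $g(0)=0$. Since $\|g-g_1\|_\infty\le1/2$, we have $g\not\equiv0$. Let $\sigma$ be the subordinator with L\'evy measure $\sum_j\delta_{x_j}$, without drift or killing. Its exponent is unbounded. The law of $\sigma_x$ is the weak limit of $e^{-lx}\sum_mx^m\Pi_l^{*m}/m!$, so \eqref{eq-annih} gives
\[
\E g(\sigma_x)=0\quad\text{for all }x>0 .
\]

Let $\rho^+-\rho^-$ be the Jordan decomposition of $-\dd g$. As $g(0)=0$, the measures $\rho^\pm$ have the same mass $w$. Let $\Pi^\pm$ be their images under $y\mapsto1-y$; these are carried by $(1/2,1)$. Let $\sigma^\pm$ be the sum of $\sigma$ and an independent compound Poisson process with L\'evy measure $\Pi^\pm$. Two of the new jumps add up to more than $1$, so
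\[
\P(\sigma_x^\pm\le1)=e^{-wx}\Big(\P(\sigma_x\le1)+x\int\P(\sigma_x\le y)\,\rho^\pm(\dd y)\Big).
\]
The difference of these two probabilities is $xe^{-wx}\,\E g(\sigma_x)=0$. Hence the first passage times have the same law.

Suppose that the renewal functions agreed on $[0,1]$. Then $1/\phi^+(s)-1/\phi^-(s)=O(e^{-s})$, and so
\[
\int e^{-st}(\Pi^+-\Pi^-)(\dd t)=\phi^-(s)-\phi^+(s)=O(s^2e^{-s}).
\]
Lemma~\ref{lemma-support} would give $\Pi^+=\Pi^-$, contradicting $g\not\equiv0$.

For the last statement, multiply both exponents by the common mean of the first passage times, so that both renewal functions equal $1$ at $1$. Then interlace the two sequences given by Proposition~\ref{prop-univ}, and apply Theorem~\ref{thm-subseq} and Lemma~\ref{lemma-cum}.
\end{proof}

Thus `doubling' cannot be replaced by `finite' in Theorem~\ref{thm-local}(i). We do not have a necessary and sufficient condition on $\phi$ for the conclusion of Theorem~\ref{thm-unique}.

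\section{Appendix}

\subsection{Proof of Lemma~\ref{lemma-strip}}

Let $\phi(Kr)\ge2\phi(r)$ for $r\ge r_0$. Iterating gives $\phi(s)\ge cs^\beta$ with $\beta=\log2/\log K$. By concavity, $r\phi'(r)\le\phi(r)$, and $\phi(br)\le b\phi(r)$ for $b\ge1$. Also $\Pi((1/r,\infty))\le2\phi(r)$. Put
\[
m(r)=\gamma+\int_{(0,1/r]}x\,\Pi(\dd x).
\]
For $r\ge r_0$, splitting the integral in $\phi(Kr)-\phi(r)$ at $x=2/r$ gives
\[
\phi(r)\le\phi(Kr)-\phi(r)\le Kr\,m(r/2)+e^{-2}\,\Pi((2/r,\infty))\le Kr\,m(r/2)+\tfrac12\phi(r).
\]
Applying this with $2r$ in place of $r$, we obtain
\begin{equation}\label{eq-m}
m(r)\ge\frac{\phi(r)}{4Kr},\qquad r\ge r_0 .
\end{equation}
Since $\phi'(r)\ge m(r)/e$, the bounds on $s\phi'(s)$ follow.

Next let $\xi\ge r_0$, $y>0$ and $r=\max\{\xi,y\}$, and put $\Delta=\phi(\xi+\ii y)-\phi(\xi)$. For $M\ge1$ let $f(\theta)=\sin\theta+M(1-\cos\theta)$. Then
\[
\Im\Delta+M\Re\Delta=\gamma y+\int f(yx)e^{-\xi x}\,\Pi(\dd x).
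\]
We have $f(\theta)\ge\theta/2$ on $[0,1]$, and $f\ge M-\sqrt{M^2+1}\ge-1/(2M)$ everywhere. For $x\le1/r$ we have $e^{-\xi x}\ge1/e$. For $x>1/y$ we have $e^{-\xi x}\le e^{-\xi/y}\le y/r$. So, by \eqref{eq-m},
\[
\Im\Delta+M\Re\Delta\ge\frac y{2e}\,m(r)-\frac y{2Mr}\,\Pi((1/r,\infty))\ge\frac{y\,\phi(r)}r\Big(\frac1{8eK}-\frac1M\Big).
\]
Taking $M=16eK$, and using complex conjugation for $y<0$, we find
\begin{equation}\label{eq-vert}
|\phi(\xi+\ii y)-\phi(\xi)|\ge c\,\frac{|y|}r\,\phi(r),\qquad r=\max\{\xi,|y|\}.
\end{equation}

Now let $s\ge2r_0$. For $|z-s|\le s/2$,
\[
|\phi''(z)|\le\int x^2e^{-sx/2}\,\Pi(\dd x)\le C\phi(s)/s^2 .
\]
Since $\phi'(s)\ge c\phi(s)/s$, Taylor's formula gives an $\eta\in(0,1/2)$ such that
\[
|\phi(z)-\phi(s)|\ge c\,\phi(s)\,|z-s|/s\qquad\text{for }|z-s|\le\eta s .
\]
This proves the last inequality of the lemma in that disc.

It remains to treat $z=\xi+\ii y$ with $|z-s|>\eta s$ and $|\xi-s|\le\delta s$, where $\delta\le\eta/2$. Then $|y|\ge\eta s/2$, so $|y|/r\ge\eta/3$. Moreover
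\[
|\phi(\xi)-\phi(s)|\le\delta s\,\phi'(s/2)\le2\delta\phi(s)\le4\delta\phi(r).
\]
For $\delta$ small enough, \eqref{eq-vert} now gives $|\phi(z)-\phi(s)|\ge c\phi(r)\ge c\phi(|z|)/2$. \qed

\subsection{Proof of Lemma~\ref{lemma-support}}

We use Phragm\'en's inversion formula. Let $t\in(0,t_1)$ not be an atom of $|\rho|$. For $s\ge1$,
\[
\int\Big(1-\exp\big(-e^{s(t-y)}\big)\Big)\rho(\dd y)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,e^{kst}\int e^{-ksy}\rho(\dd y).
\]
As $s\to\infty$, the left-hand side tends to $\rho([0,t))$ by dominated convergence. The right-hand side is $O\big(\exp(e^{-s(t_1-t)})-1\big)$, which tends to $0$. Hence $\rho([0,t))=0$ for a dense set of $t\in(0,t_1)$. \qed

\end{document}
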